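\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\esp}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\espc}[2]{\mathbb{E}\!\left[#1\,\middle|\,#2\right]}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\Norm}[1]{\left\lVert #1\right\rVert}
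\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\title{Variance of the volume of random real algebraic submanifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Z_d$ be the real zero set of a Gaussian real holomorphic section of $\E\otimes\Lb^d$, where $\E$ has rank $r$ and $\Lb$ is a positive line bundle over a real projective manifold of dimension $n\geq r$. Letendre and Puchol proved that the variance of the linear statistics of $Z_d$ has asymptotics of order $d^{r-\frac n2}$, with a positive universal constant. We give a short proof of this result, with slightly smaller error terms. The Kac--Rice density of $Z_d$ is never computed or desingularized. It is compared with its limit through a pointwise inequality between Gaussian densities, whose hypothesis is checked by cubic interpolation. The positivity of the constant follows from the Cauchy--Schwarz inequality.
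\end{abstract}


\section{Introduction}

The real zeros of a random polynomial of large degree $d$ decorrelate at distances larger than $d^{-\frac12}$. One therefore expects the variance of their volume to behave like that of a sum of $d^{\frac n2}$ independent terms. This was established by Letendre~\cite{Let19} and Letendre--Puchol~\cite{LP19}, in the general model of Gayet and Welschinger~\cite{GW11}. The main obstacle is that the two-point Kac--Rice formula degenerates along the diagonal. The purpose of this paper is to show that this degeneracy does not need to be analyzed.

\paragraph*{Framework.}

Let $\X$ be a complex projective manifold of dimension $n\geq1$, with an anti-holomorphic involution $c_\X$ whose fixed locus $M$ is non-empty. Let $\E$ and $\Lb$ be Hermitian holomorphic bundles over $\X$, of ranks $r\in\{1,\dots,n\}$ and $1$, with real structures compatible with $c_\X$ and with their metrics. We assume that $\Lb$ is positive: the form $\omega=\frac1{2i}\partial\bar\partial\ln\Norm{\zeta}^2$, where $\zeta$ is a local holomorphic frame of $\Lb$, is K\"ahler. Lengths and volumes refer to the associated Riemannian metric, and $\dd x$ is the volume measure of the closed $n$-manifold $M$.

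The space $\R H^0(\X,\E\otimes\Lb^d)$ of real holomorphic sections is Euclidean for the $L^2$ product over $\X$. Let $s_d$ be a standard Gaussian vector in this space. For $d$ large, $Z_d=s_d^{-1}(0)\cap M$ is almost surely a submanifold of codimension $r$. We write $\nu_d(\phi)$ for the integral of $\phi\in\mathcal C^0(M)$ with respect to the volume measure of $Z_d$, which is the counting measure when $r=n$.

\paragraph*{Statement of the main results.}

We set $\varpi_\phi(\epsilon)=\sup\abs{\phi(x)-\phi(y)}$, the supremum being over points at distance at most $\epsilon$ in $M$. The Jacobian of an $r\times n$ matrix is $J(A)=\sqrt{\det(AA^{\mathrm t})}$. Throughout the paper,
\[
\gamma=\frac{\Vol(\Sph^{n-r})}{\Vol(\Sph^n)}.
\]

\begin{dfn}\label{def XY}
For $t>0$, let $(X(t),Y(t))$ be a centered Gaussian pair of $r\times n$ matrices such that the vectors $(X_{ij}(t),Y_{ij}(t))$ are independent, with variance
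\[
\begin{pmatrix}
1-\frac{te^{-t}}{1-e^{-t}} & e^{-\frac t2}\left(1-\frac t{1-e^{-t}}\right)\\
e^{-\frac t2}\left(1-\frac t{1-e^{-t}}\right) & 1-\frac{te^{-t}}{1-e^{-t}}
\end{pmatrix}\ \text{ if } j=1,
\qquad
\begin{pmatrix}1&e^{-\frac t2}\\ e^{-\frac t2}&1\end{pmatrix}\ \text{ if } j\geq2.
\]
With $\delta_{rn}$ the Kronecker symbol, we set
\begin{align*}
\mathcal I_{n,r}&=\frac12\int_0^{+\infty}\left(\frac{\esp{J(X(t))J(Y(t))}}{(1-e^{-t})^{\frac r2}}-(2\pi)^r\gamma^2\right)t^{\frac{n-2}2}\dd t,\\
\sigma_{n,r}^2&=\frac{\Vol(\Sph^{n-1})}{(2\pi)^r}\,\mathcal I_{n,r}+\delta_{rn}\frac2{\Vol(\Sph^n)}.
\end{align*}
\end{dfn}

\begin{thm}\label{thm variance}
The integral $\mathcal I_{n,r}$ converges absolutely. There exists $m\in\N$ such that, as $d\to+\infty$, for all $\phi_1,\phi_2\in\mathcal C^0(M)$,
\begin{multline*}
\Cov\big(\nu_d(\phi_1),\nu_d(\phi_2)\big)=d^{r-\frac n2}\,\sigma_{n,r}^2\int_M\phi_1\phi_2\dd x\\
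+\Norm{\phi_1}_\infty\Norm{\phi_2}_\infty O\big(d^{r-\frac n2-1}(\ln d)^m\big)
+\Norm{\phi_1}_\infty\varpi_{\phi_2}\big(d^{-\frac12}\big)\,O\big(d^{r-\frac n2}\big).
\end{multline*}
The implied constants are independent of $\phi_1$ and $\phi_2$.
\end{thm}

\begin{thm}\label{thm positivity}
For all $1\leq r\leq n$, we have $\sigma_{n,r}^2\geq\frac r8\,\pi^{\frac n2}\gamma^2>0$.
\end{thm}

\begin{rem}
For $\alpha<1$ and $\beta<\frac12$, we have $d^{-1}(\ln d)^m=O(d^{-\alpha})$ and $\varpi_{\phi_2}(d^{-\frac12})\leq\varpi_{\phi_2}(d^{-\beta})$. Hence Thm.~\ref{thm variance} contains \cite[Thm.~1.6]{LP19}, with $C_\beta=1$. Thm.~\ref{thm positivity} contains \cite[Thm.~1.8]{LP19}, which asserts positivity. The lower bound obtained in the proof given there is larger than ours by a factor $1+\frac2n$.
\end{rem}

\paragraph*{Related works and novelty of the proofs.}

The variance asymptotics were obtained in~\cite{Let19} for $r<n$, and in~\cite{Dal15,AADL18} for square systems of Kostlan polynomials. The general proof of~\cite{LP19} diagonalizes the limit variance of the $1$-jets at two points, expands the error coefficient by coefficient up to order $6$, and then follows it through a Schur complement and a conditional expectation.

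Later works remove the singularity by divided differences, an idea of Cuzick~\cite{Cuz75}. In dimension $1$, this gives all the moments~\cite{Anc18,AL21,Gas21}. In higher dimension, Gass and Stecconi~\cite{GS24} use Kergin interpolation to compare Kac--Rice densities up to constant factors. Ancona, Gass, Letendre and Stecconi~\cite{AGLS25} obtain the asymptotics of all cumulants, without rates, for fields on open sets of $\R^n$ with a stationary scaling limit. These methods give much more than the variance. They require factoring the singularity out of the density and controlling what remains, a step that is absent here.

The closest antecedent of our argument is the work of Nazarov and Sodin~\cite{NS12} on complex zeros of Gaussian analytic functions of one variable. They deduce local bounds and clustering for correlation functions from inequalities between variance matrices, which they prove by testing against linear functionals. We take this strategy from them, and Lem.~\ref{lem comparison} is the real form, in any codimension, of an argument in \cite[Sect.~2]{NS12}. Their contour integrals are replaced by polynomial interpolation, as in~\cite{GS24}. What we add is that interpolating \emph{the error term} of the Bergman kernel, once in each variable, turns an additive estimate on the kernel into a relative estimate on the density, uniformly up to the diagonal (Prop.~\ref{prop stability}).

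In~\cite{LP19}, positivity is proved by computing the second Wiener chaos for Kostlan polynomials, in the tradition of~\cite{KL01,Dal15,AADL18}. Gass~\cite{Gas25} gives general spectral criteria based on the same chaos. Our proof also detects the second chaos, but it does so with a single test variable and needs no expansion.

\paragraph*{About the proofs.}

A Kac--Rice density is the integral of a non-negative function against the Gaussian density of the $1$-jets, and it does not change when the field is multiplied by a constant. It follows that if two variance matrices agree up to a factor $1\pm\epsilon$ as quadratic forms, then the Kac--Rice densities agree up to a factor $1+O(\epsilon)$, however close to singular the matrices are. This one fact gives the expectation, the decorrelation at large distance and the convergence near the diagonal. In particular, we never compute a conditional distribution for $s_d$, and the three estimates make no distinction between $r<n$ and $r=n$.

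The results used without proof are the Kac--Rice formula and two standard estimates for the Bergman kernel. All three are also inputs of~\cite{LP19}, and no lemma of that paper is used.

\paragraph*{Outline of the paper.}

Sect.~\ref{sec KR} contains the comparison lemma, and Sect.~\ref{sec Bergman} recalls the Bergman kernel estimates. Sect.~\ref{sec limit} deals with the limit field. Thm.~\ref{thm variance} and~\ref{thm positivity} are proved in Sect.~\ref{sec proof variance} and~\ref{sec proof positivity}.


\section{Kac--Rice densities}\label{sec KR}

\subsection{Comparison of densities}

Gaussian vectors are always centered, and inequalities between symmetric matrices are meant as quadratic forms.

\begin{dfn}
Let $k\in\{1,2\}$ and let $\xi=(v_i,A_i)_{1\leq i\leq k}$ be a Gaussian vector, with $v_i\in\R^r$ and $A_i\in\R^{r\times n}$. Assume that its variance $\Sigma$ is positive definite. Denoting by $p_\Sigma$ the density of $\xi$ and by $p_v$ that of $v=(v_i)_i$, we set
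\begin{equation}\label{eq def rho}
\rho(\xi)=\rho(\Sigma)=\int\prod_iJ(A_i)\;p_\Sigma\big((0,A_i)_i\big)\dd A
=p_v(0)\,\espc{\prod_iJ(A_i)}{v=0}\in(0,+\infty).
\end{equation}
\end{dfn}

The following properties can be read from the last expression.
\begin{enumerate}
\item[(a)] If $\xi_1$ and $\xi_2$ are independent, then $\rho(\xi_1,\xi_2)=\rho(\xi_1)\rho(\xi_2)$.
\item[(b)] $\rho$ is unchanged if we add to $A_i$ a linear function of $v_i$, or if we write $(v_i,A_i)$ in other orthonormal bases of $\R^n$ and $\R^r$.
\item[(c)] Replacing one $A_i$ by $A_iT$, with $T\in GL_n(\R)$, multiplies $\rho$ by a factor between $\Norm{T^{-1}}^{-r}$ and $\Norm{T}^r$. Indeed, $\Norm{T^{-1}}^{-2}A_iA_i^{\mathrm t}\leq A_iTT^{\mathrm t}A_i^{\mathrm t}\leq\Norm T^2A_iA_i^{\mathrm t}$.
\item[(d)] $\rho(\lambda\xi)=\rho(\xi)$ for $\lambda>0$, since $p_v(0)$ is multiplied by $\lambda^{-kr}$ and $\prod_iJ(A_i)$ by $\lambda^{kr}$.
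\end{enumerate}

\begin{lem}\label{lem comparison}
Let $\Sigma$ be positive definite of size $N=kr(n+1)$. If $\lambda\Sigma\leq\Sigma'\leq\mu\Sigma$ with $0<\lambda\leq\mu$, then
\[
(\lambda/\mu)^{\frac N2}\rho(\Sigma)\leq\rho(\Sigma')\leq(\mu/\lambda)^{\frac N2}\rho(\Sigma).
\]
\end{lem}

\begin{proof}
We have $\Sigma'^{-1}\geq(\mu\Sigma)^{-1}$ and $\det\Sigma'\geq(\lambda/\mu)^N\det(\mu\Sigma)$. Hence $p_{\Sigma'}\leq(\mu/\lambda)^{\frac N2}p_{\mu\Sigma}$ everywhere. We insert this in the integral~\eqref{eq def rho}, and $\rho(\mu\Sigma)=\rho(\Sigma)$ by~(d). The lower bound follows by exchanging $\Sigma$ and $\Sigma'$.
\end{proof}

In particular, taking $\lambda=1-2\epsilon$ and $\mu=1+2\epsilon$, we obtain
\begin{equation}\label{eq easy comparison}
\Sigma\geq\tfrac12\Id\ \text{ and }\ \Norm{\Sigma'-\Sigma}\leq\epsilon\leq\tfrac14\quad\Longrightarrow\quad\rho(\Sigma')=\big(1+O(\epsilon)\big)\rho(\Sigma).
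\end{equation}

\subsection{Kac--Rice formulas}

For the next statement, see \cite[Chap.~6]{AW09}, and \cite[Thm.~5.3 and App.~C]{Let16} for the formulation on manifolds.

\begin{thm}[Kac--Rice formula]\label{thm KR}
Let $F$ be a smooth Gaussian section of a Euclidean vector bundle over a Riemannian manifold $U$, of rank at most $\dim U$. Assume that $F(x)$ has a density $p_{F(x)}$ for every $x$. Then $F$ almost surely vanishes transversally. Let $\nu$ be the volume measure of its zero set and $\nabla$ be any connection. For every Borel function $\phi\geq0$,
\[
\esp{W\nu(\phi)}=\int_U\phi(x)\,p_{F(x)}(0)\,\espc{W\,J(\nabla_xF)}{F(x)=0}\dd x,
\]
where $W=1$, or $W=\Norm{F(y)}^2$ for a fixed $y\in U$.
\end{thm}

\begin{cor}\label{cor covariance}
Let the rank be $r$ and $\dim U=n$. Set $\xi(x)=(F(x),\nabla_xF)$, and assume that $(\xi(x),\xi(y))$ is non-degenerate for $x\neq y$, with $\rho(\xi(x),\xi(y))$ locally integrable on $U^2$. Then, for bounded Borel functions $\phi_1,\phi_2$ with compact support,
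\begin{multline*}
\Cov\big(\nu(\phi_1),\nu(\phi_2)\big)=\int_{U^2}\phi_1(x)\phi_2(y)\Big(\rho\big(\xi(x),\xi(y)\big)-\rho\big(\xi(x)\big)\rho\big(\xi(y)\big)\Big)\dd x\dd y\\
+\delta_{rn}\int_U\phi_1(x)\phi_2(x)\rho\big(\xi(x)\big)\dd x.
\end{multline*}
\end{cor}

\begin{proof}
Apply Thm.~\ref{thm KR} to $F$, and to the section $(x,y)\mapsto(F(x),F(y))$ over the complement of the diagonal in $U^2$. The zero set of the latter has volume measure $\nu\otimes\nu$, and its Jacobian is $J(\nabla_xF)J(\nabla_yF)$. The diagonal contributes $\delta_{rn}\nu(\phi_1\phi_2)$ to $\nu(\phi_1)\nu(\phi_2)$.
\end{proof}


\section{Estimates for the Bergman kernel}\label{sec Bergman}

An orthonormal basis of $\R H^0(\X,\E\otimes\Lb^d)$ is also an orthonormal basis of $H^0(\X,\E\otimes\Lb^d)$. Hence the covariance kernel of $s_d$ is the Bergman kernel $E_d$ of $\E\otimes\Lb^d$. Along $M$, the section $s_d$ takes values in the real part of $\E\otimes\Lb^d$. This is a Euclidean bundle of rank $r$, preserved by the Chern connection $\nabla$ (see \cite[Sect.~3.1]{Let19}).

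Let $\dist$ be the distance in $\X$, and let $R>0$ be smaller than the injectivity radius. Since $c_\X$ is an isometry, $M$ is totally geodesic. Moreover, if $x,y\in M$ and $\dist(x,y)<R$, the unique minimizing geodesic from $x$ to $y$ is fixed by $c_\X$, so it lies in $M$.

Given $x\in M$, we trivialize the bundle by parallel transport along the geodesics issued from $x$. We choose orthonormal bases of $T_xM$ and of the real fiber at $x$. Then
\[
f_{d,x}(w)=\left(\frac\pi d\right)^{\frac n2}s_d\Big(\exp_x\frac w{\sqrt d}\Big),\qquad w\in\R^n,\quad\Norm w<R\sqrt d,
\]
is a Gaussian field with values in $\R^r$. Its covariance kernel $K_{d,x}$ is $(\frac\pi d)^nE_d$, read in these coordinates. We set
\[
K(w,w')=e^{-\frac12\Norm{w-w'}^2}I_r,
\]
and we denote by $\kappa_x$ the volume density of $\X$ in normal coordinates at $x$.

\begin{thm}[Dai--Liu--Ma]\label{thm DLM}
If $R$ is small enough, there exist $C>0$ and an integer $m_0\geq2$ such that, for all $d\geq1$, $x\in M$, $k\leq6$ and $\Norm w,\Norm{w'}<R\sqrt d$,
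\[
\Norm{D^k_{(w,w')}\left(K_{d,x}(w,w')-\frac{K(w,w')}{\sqrt{\kappa_x(w/\sqrt d)\,\kappa_x(w'/\sqrt d)}}\right)}\leq\frac Cd\big(1+\Norm w+\Norm{w'}\big)^{m_0}.
\]
\end{thm}

This is a weak form of \cite[Thm.~4.18']{DLM06}, where the term of order $d^{-\frac12}$ vanishes because $\X$ is K\"ahler~\cite{MM13}. The restriction to the real locus is written out in \cite[Thm.~3.5]{Let19}.

Since $\kappa_x(0)=1$ and $d_0\kappa_x=0$, the denominator differs from $1$ by $O\big(d^{-1}(1+\Norm w+\Norm{w'})^2\big)$, together with its derivatives and uniformly in $x$. The derivatives of $K$ being bounded, we get
\begin{equation}\label{eq near}
\Norm{D^k_{(w,w')}(K_{d,x}-K)}=O\Big(d^{-1}\big(1+\Norm w+\Norm{w'}\big)^{m_0}\Big),\qquad 0\leq k\leq6.
\end{equation}

\begin{thm}[Ma--Marinescu {\cite[Thm.~5]{MM15}}]\label{thm MM}
There exist $C,c>0$ such that, for $d$ large enough, for all $x,y\in\X$ and $k\leq2$,
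\[
\Norm{\nabla^kE_d(x,y)}\leq Cd^{n+\frac k2}e^{-c\sqrt d\,\dist(x,y)}.
\]
\end{thm}


\section{Properties of the limit distribution}\label{sec limit}

The Gaussian field with kernel $K$ is the Bargmann--Fock field
\begin{equation}\label{eq series}
f(w)=\psi(w)\sum_{a\in\N^n}\zeta_a\frac{w^a}{\sqrt{a!}},\qquad\psi(w)=e^{-\frac12\Norm w^2},
\end{equation}
where the $\zeta_a$ are independent standard Gaussian vectors in $\R^r$. It is smooth, stationary and isotropic. In this section, all constants depend only on $n$ and $r$.

Let $z\neq0$ and let $u$ be a smooth $\R^r$-valued map defined near the segment $[0,z]$. We set
\[
j_zu=\big(u(0),d_0u,u(z),d_zu\big)\qquad\text{and}\qquad\Norm u_z=\max_{k\leq3}\,\max_{[0,z]}\Norm{D^ku}.
\]
Let $\Sigma(z)$ be the variance of $j_zf$. The vector $(f(w),d_wf)$ is standard for every $w$, so that
\begin{equation}\label{eq infinity}
\Sigma(z)=\Id+O\big(e^{-\frac14\Norm z^2}\big).
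\end{equation}

\subsection{Stability of the two-point density}

\begin{lem}\label{lem interpolation}
There exists $C>0$ such that, for all $z\neq0$, all $u$, and every linear form $\ell(u)$ depending only on $j_zu$,
\[
\abs{\ell(u)}\leq C\Norm u_z\sqrt{\Var\ell(f)}.
\]
In particular, since $j_zu$ can take any value, $\Sigma(z)$ is positive definite.
\end{lem}

\begin{proof}
By~\eqref{eq infinity}, there is $R_0$ such that $\Sigma(z)\geq\frac12\Id$ for $\Norm z\geq R_0$. For such $z$, the claim is the Cauchy--Schwarz inequality. By isotropy, we may now assume that $z=(h,0,\dots,0)$ with $0<h\leq R_0$.

Let $v$ be one of the $r$ components of $u/\psi$, so that $\Norm v_z=O(\Norm u_z)$. Let $H$ be the polynomial of degree at most $3$ having the same values and first derivatives as $\tau\mapsto v(\tau,0,\dots,0)$ at $0$ and $h$. For $j\geq2$, let $L_j$ be the affine function having the same values as $\tau\mapsto\partial_jv(\tau,0,\dots,0)$ at $0$ and $h$. Then
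\[
H(w_1)+\sum_{j\geq2}w_jL_j(w_1)
\]
has the same $1$-jets as $v$ at $0$ and $z$. By Rolle's theorem, each of $H,H',H'',H'''$ agrees somewhere in $[0,h]$ with the corresponding derivative of $v$. As $H'''$ is constant, three integrations bound these four functions by $(1+R_0)^3\Norm v_z$ on $[0,h]$. Similarly, $\abs{L_j(0)}$ and $\abs{L_j'}$ are at most $\Norm v_z$.

Doing this for each component, we find a polynomial map $P=\sum_{\abs a\leq3}\sum_{i=1}^rc_{a,i}w^ae_i$ such that $j_zu=j_z(\psi P)$ and $c_{a,i}=O(\Norm u_z)$. Here $(e_i)$ is the canonical basis of $\R^r$. Therefore
\[
\ell(u)^2=\Big(\sum_{\abs a\leq3,\,i}c_{a,i}\,\ell(\psi w^ae_i)\Big)^2\leq C^2\Norm u_z^2\sum_{a\in\N^n,\,i}\frac{\ell(\psi w^ae_i)^2}{a!},
\]
and the last sum is $\Var\ell(f)$ by~\eqref{eq series}.
\end{proof}

We can thus define $\rho_2(z)=\rho(j_zf)$ for $z\neq0$. This function is radial, and it is continuous by Lem.~\ref{lem comparison}.

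\begin{prop}\label{prop stability}
There exists $\epsilon_0>0$ with the following property. Let $z\neq0$, and let $F$ be a smooth $\R^r$-valued Gaussian field near $[0,z]$, with covariance kernel $K+G$. Assume that $G$ and its derivatives of order at most $6$ are bounded by $\epsilon\leq\epsilon_0$ on $[0,z]^2$. Then $j_zF$ is non-degenerate and, uniformly in $z$,
\[
\rho(j_zF)=\big(1+O(\epsilon)\big)\rho_2(z).
\]
\end{prop}

\begin{proof}
Let $\ell$ be as in Lem.~\ref{lem interpolation}. Define $u$ by $u_i(w)=\ell(G_i(w,\cdot))$, where $G_i$ is the $i$-th row of $G$. By bilinearity of the covariance,
\[
\Var\ell(F)-\Var\ell(f)=\ell(u).
\]
Applying Lem.~\ref{lem interpolation} to the maps $\partial_w^aG_i(w,\cdot)$, for $\abs a\leq3$ and $w\in[0,z]$, gives $\Norm u_z=O(\epsilon)\sqrt{\Var\ell(f)}$. Applying it again, to $u$, gives $\ell(u)=O(\epsilon)\Var\ell(f)$. Since $\ell$ is arbitrary,
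\[
(1-C\epsilon)\,\Sigma(z)\leq\Var(j_zF)\leq(1+C\epsilon)\,\Sigma(z)
\]
for some constant $C$. We take $\epsilon_0=\frac1{2C}$ and conclude by Lem.~\ref{lem comparison}.
\end{proof}

\subsection{The leading constant}

Let $A$ be a standard Gaussian $r\times n$ matrix. By Gram--Schmidt on its rows, $J(A)$ is a product of independent chi variables $\chi_k$ with $n-r<k\leq n$. Since $\esp{\chi_k}=\sqrt{2\pi}\Vol(\Sph^{k-1})/\Vol(\Sph^k)$, the one-point density of $f$ is
\begin{equation}\label{eq one point}
\rho\big(f(0),d_0f\big)=(2\pi)^{-\frac r2}\,\esp{J(A)}=\gamma.
\end{equation}

\begin{lem}\label{lem constant}
The function $D=\rho_2-\gamma^2$ is $O(\Norm z^{1-n})$ near $0$ and $O(e^{-\frac14\Norm z^2})$ near infinity. The integral $\mathcal I_{n,r}$ converges absolutely, and
\[
\sigma_{n,r}^2=\int_{\R^n}D(z)\dd z+\delta_{rn}\gamma.
\]
\end{lem}

\begin{proof}
The bound at infinity follows from \eqref{eq infinity}, \eqref{eq easy comparison}, (a) and~\eqref{eq one point}.

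Let $z=(\sqrt t,0,\dots,0)$ and $\theta=e^{-\frac t2}$. The components $f_i$ of $f$ are independent, and $(f_i(0),f_i(z))$ has variance $\Theta=\left(\begin{smallmatrix}1&\theta\\ \theta&1\end{smallmatrix}\right)$. For $j\geq2$, the pair $(\partial_jf_i(0),\partial_jf_i(z))$ has variance $\Theta$ and is independent of the other coordinates of $j_zf$. For $j=1$, its covariance with $(f_i(0),f_i(z))$ is $\sqrt t\,\theta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and its conditional variance given these two values is
\[
\begin{pmatrix}1&(1-t)\theta\\(1-t)\theta&1\end{pmatrix}-\frac{t\theta^2}{1-\theta^2}\,\Theta.
\]
These are the matrices of Def.~\ref{def XY}. Hence
\begin{equation}\label{eq rho2}
\rho_2(z)=\frac{\esp{J(X(t))J(Y(t))}}{(2\pi)^r(1-e^{-t})^{\frac r2}}.
\end{equation}
As $X(t)$ and $Y(t)$ have the same law, the numerator is at most $\esp{\det X(t)X(t)^{\mathrm t}}$. The entries of $X(t)$ have variance at most $1$, so this expectation is bounded. If $r=n$, it equals $n!\Var X_{11}(t)=O(t)$. Thus $\rho_2(z)$ is $O(\Norm z^{-r})$ if $r<n$, and $O(\Norm z^{2-n})$ if $r=n$, which gives the bound near $0$.

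So $D$ is integrable. By~\eqref{eq rho2} and polar coordinates, its integral is $(2\pi)^{-r}\Vol(\Sph^{n-1})\,\mathcal I_{n,r}$. Finally, $\gamma=2/\Vol(\Sph^n)$ when $r=n$.
\end{proof}


\section{Proof of Theorem~\ref{thm variance}}\label{sec proof variance}

From now on $d$ is large, and all estimates are uniform in the points of $M$. We set
\[
\xi_d(x)=\left(\frac\pi d\right)^{\frac n2}\Big(s_d(x),\,d^{-\frac12}\nabla_xs_d\Big),\qquad
D_d(x,y)=\rho\big(\xi_d(x),\xi_d(y)\big)-\rho\big(\xi_d(x)\big)\rho\big(\xi_d(y)\big).
\]
The required non-degeneracy is checked below. With $c$ as in Thm.~\ref{thm MM}, let
\[
R_d=\frac{n+2}{2c}\ln d\qquad\text{and}\qquad\epsilon_d=\frac{(\ln d)^{m_0}}d.
\]

\subsection{Uncorrelated term}

The connection form of a radial trivialization vanishes at the center, so $\xi_d(x)=(f_{d,x}(0),d_0f_{d,x})$. By~\eqref{eq near}, its variance is $\Id+O(d^{-1})$. By~\eqref{eq easy comparison} and~\eqref{eq one point},
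\begin{equation}\label{eq expectation}
\rho\big(\xi_d(x)\big)=\gamma+O(d^{-1}).
\end{equation}

\subsection{Far off-diagonal term}

Let $\dist(x,y)\geq R_d/\sqrt d$. By Thm.~\ref{thm MM}, the covariance of $\xi_d(x)$ and $\xi_d(y)$ is $O(e^{-cR_d})=O(d^{-\frac n2-1})$. The variance of $(\xi_d(x),\xi_d(y))$ is therefore within $O(d^{-\frac n2-1})$ of its block-diagonal part, which is at least $\frac12\Id$. So it is positive definite, and \eqref{eq easy comparison}, (a) and~\eqref{eq expectation} give
\begin{equation}\label{eq far}
D_d(x,y)=O\big(d^{-\frac n2-1}\big).
\end{equation}

\subsection{Near-diagonal term}

Let $y=\exp_x(z/\sqrt d)$ with $0<\Norm z<R_d$. By~\eqref{eq near}, Prop.~\ref{prop stability} applies to $f_{d,x}$ with $\epsilon=O(\epsilon_d)$. Hence $j_zf_{d,x}$ is non-degenerate and $\rho(j_zf_{d,x})=(1+O(\epsilon_d))\rho_2(z)$.

Write $\xi_d(y)=(v,A)$, in the orthonormal bases transported from $x$. Let $T$ be the matrix of the differential of $\exp_x:T_xM\to M$ at $z/\sqrt d$. Then $T=\Id+O(\Norm z^2/d)=\Id+O(\epsilon_d)$, and the chain rule gives
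\[
j_zf_{d,x}=\big(\xi_d(x),\,v,\,AT+\Gamma(v)\big),
\]
where the linear map $\Gamma$ comes from the connection form. Thus $(\xi_d(x),\xi_d(y))$ is non-degenerate. By (b) and~(c), we have $\rho(\xi_d(x),\xi_d(y))=(1+O(\epsilon_d))\rho_2(z)$. Together with~\eqref{eq expectation}, this yields
\begin{equation}\label{eq near diagonal}
D_d(x,y)\det T=D(z)+O(\epsilon_d)\big(1+\abs{D(z)}\big).
\end{equation}

\subsection{Conclusion of the proof}

By \eqref{eq far}, \eqref{eq near diagonal} and Lem.~\ref{lem constant}, the function $D_d$ is integrable on $M^2$, so Cor.~\ref{cor covariance} applies to $s_d$. By (c) and~(d), the one-point and two-point densities of $s_d$ are those of $\xi_d$ multiplied by $d^{\frac r2}$ and $d^r$. Using~\eqref{eq expectation}, we get
\begin{equation}\label{eq covariance d}
\frac{\Cov\big(\nu_d(\phi_1),\nu_d(\phi_2)\big)}{d^{r-\frac n2}}=\int_M\phi_1(x)\left(d^{\frac n2}\!\int_M\phi_2(y)D_d(x,y)\dd y+\delta_{rn}\phi_2(x)\big(\gamma+O(d^{-1})\big)\right)\dd x.
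\end{equation}
Fix $x$. We use~\eqref{eq far} far from $x$. Near $x$, we use~\eqref{eq near diagonal} and the change of variables $y=\exp_x(z/\sqrt d)$, for which $\dd y=d^{-\frac n2}\det T\dd z$. This gives
\[
d^{\frac n2}\int_M\phi_2(y)D_d(x,y)\dd y=\int_{\Norm z<R_d}\phi_2\Big(\exp_x\frac z{\sqrt d}\Big)D(z)\dd z+\Norm{\phi_2}_\infty O\big(\epsilon_dR_d^n\big).
\]
Cutting the geodesic from $x$ to $y$ into pieces of length at most $d^{-\frac12}$ shows that
\[
\abs{\phi_2(y)-\phi_2(x)}\leq\big(1+\Norm z\big)\,\varpi_{\phi_2}\big(d^{-\frac12}\big).
\]
By Lem.~\ref{lem constant}, $(1+\Norm z)D(z)$ is integrable, and the integral of $\abs D$ over $\{\Norm z\geq R_d\}$ is $O(d^{-1})$. The bracket in~\eqref{eq covariance d} therefore equals
\[
\phi_2(x)\Big(\int_{\R^n}D(z)\dd z+\delta_{rn}\gamma\Big)+\Norm{\phi_2}_\infty O\big(d^{-1}(\ln d)^{m_0+n}\big)+\varpi_{\phi_2}\big(d^{-\frac12}\big)O(1).
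\]
By Lem.~\ref{lem constant}, the first term is $\sigma_{n,r}^2\phi_2(x)$. Integrating in $x$ proves Thm.~\ref{thm variance}, with $m=m_0+n$.\qed


\section{Proof of Theorem~\ref{thm positivity}}\label{sec proof positivity}

Let $B\subset\R^n$ be a ball. Let $V$ be the volume of $f^{-1}(0)\cap B$, and let $Q=\int_B\Norm{f(y)}^2\dd y$. We shall let the radius of $B$ tend to infinity in the inequality
\begin{equation}\label{eq CS}
\Cov(V,Q)^2\leq\Var(V)\Var(Q).
\end{equation}
For any $q\in L^1(\R^n)$, dominated convergence gives
\[
\frac1{\Vol(B)}\int_{B^2}q(y-x)\dd x\dd y=\int_{\R^n}q(z)\frac{\Vol(B\cap(B-z))}{\Vol(B)}\dd z\longrightarrow\int_{\R^n}q(z)\dd z.
\]
By Cor.~\ref{cor covariance} and Lem.~\ref{lem constant}, it follows that $\Var(V)/\Vol(B)\to\sigma_{n,r}^2$. Similarly, since $\Cov(\Norm{f(0)}^2,\Norm{f(z)}^2)=2re^{-\Norm z^2}$, we have $\Var(Q)/\Vol(B)\to2r\pi^{\frac n2}$.

Set $A=d_0f$. By Thm.~\ref{thm KR} and stationarity, $\Cov(V,Q)=\int_{B^2}q(y-x)\dd x\dd y$, where
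\[
q(z)=(2\pi)^{-\frac r2}\,\espc{J(A)\big(\Norm{f(z)}^2-r\big)}{f(0)=0}.
\]
By~\eqref{eq series}, we can write $f(z)=\psi(z)(f(0)+Az)+\eta$, where $f(0)$, $A$ and $\eta$ are independent and $\esp{\Norm\eta^2}=r-r\psi(z)^2(1+\Norm z^2)$. Hence
\[
q(z)=(2\pi)^{-\frac r2}e^{-\Norm z^2}\,\esp{J(A)\Big(\Norm{Az}^2-r\big(1+\Norm z^2\big)\Big)}.
\]
The quadratic form $z\mapsto\esp{J(A)\Norm{Az}^2}$ is invariant under $O_n(\R)$. Its trace is $\esp{J(A)\Norm A^2}$, where $\Norm A$ is the Euclidean norm in $\R^{rn}$. Since $J$ is homogeneous of degree $r$, polar coordinates in $\R^{rn}$ show that this trace is $(rn+r)\,\esp{J(A)}$. So $\esp{J(A)\Norm{Az}^2}=r(1+\frac1n)\Norm z^2\,\esp{J(A)}$, and by~\eqref{eq one point},
\[
q(z)=r\gamma\,e^{-\Norm z^2}\Big(\frac{\Norm z^2}n-1\Big),\qquad\int_{\R^n}q(z)\dd z=-\frac r2\,\gamma\,\pi^{\frac n2}.
\]
Dividing~\eqref{eq CS} by $\Vol(B)^2$ and passing to the limit, we obtain $\frac14r^2\gamma^2\pi^n\leq2r\pi^{\frac n2}\sigma_{n,r}^2$. This is Thm.~\ref{thm positivity}.\qed


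\end{document}
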